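\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of the full cross-diffusion limit]
{A short proof of the full cross-diffusion limit
in the stationary Shigesada-Kawasaki-Teramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuto proved that the steady states of the Shigesada-Kawasaki-Teramoto
model stay bounded when the two cross-diffusion coefficients are comparable,
and he identified their limits as both coefficients tend to infinity.
We give a short, self-contained proof of these results.
The bound follows from two applications of the maximum principle
for the Laplacian. It is explicit, and it depends only on the reaction
coefficients and on the ratio of the cross-diffusion coefficients.
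The inequality behind the bound also excludes complete segregation,
so that the proof leads directly to a single limiting system.
\end{abstract}

\maketitle

\section{Introduction}
We consider the quasilinear Neumann problem
\begin{equation}\label{SKT}
\begin{cases}
\Delta[\,(d_1+\alpha v)u\,]+f(u,v)=0 &\mbox{in }\Omega,\\
\Delta[\,(d_2+\beta u)v\,]+g(u,v)=0 &\mbox{in }\Omega,\\
u\ge 0,\quad v\ge 0 &\mbox{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0 &\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
with the competitive reaction terms
\[
f(u,v):=u(a_1-b_1u-c_1v),\qquad g(u,v):=v(a_2-b_2u-c_2v).
\]
The habitat $\Omega\subset\mathbb{R}^N$, $N\ge1$, is a smooth bounded
domain with outer unit normal $\nu$, and all the constants
$a_i,b_i,c_i,d_i$ $(i=1,2)$, $\alpha$ and $\beta$ are positive.
The unknowns $u$ and $v$ are the densities of two competing species.
The $d_i$ are their rates of random dispersal, while the
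\emph{cross-diffusion} coefficients $\alpha$ and $\beta$ measure how
strongly each species is driven away by the other.
Shigesada, Kawasaki and Teramoto \cite{SKT} introduced the model
to explain spatial segregation.

Nonconstant solutions were first constructed by bifurcation and
singular perturbation methods \cite{MK,MNTT}.
Lou and Ni \cite{LN1,LN2} then developed a priori estimates,
and for $N\le3$ and small $\beta$ they determined the limits of
solutions as $\alpha\to\infty$.
The \emph{full cross-diffusion limit} is the regime
\begin{equation}\label{regime}
\alpha=\alpha_n\to\infty,\qquad \beta=\beta_n\to\infty,\qquad
\gamma_n:=\alpha_n/\beta_n\to\gamma\in(0,\infty).
\end{equation}
It was studied formally by Kan-on \cite{Ka} and rigorously by Kuto
\cite{Ku1}, under the assumption
\begin{equation}\label{generic}
a_1/a_2\ne b_1/b_2,\qquad a_1/a_2\ne c_1/c_2.
\end{equation}
The limits are expressed through a function $w$ and a constant
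$\tau\ge0$ by
\begin{equation}\label{uv}
u=\frac{\sqrt{w^2+4\gamma d_1d_2\tau}+w}{2d_1},\qquad
v=\frac{\sqrt{w^2+4\gamma d_1d_2\tau}-w}{2\gamma d_2},
\end{equation}
so that $uv=\tau$. The limiting system is made up of the equation
\begin{equation}\label{limeq}
\Delta w+f(u,v)-\gamma g(u,v)=0\quad\mbox{in }\Omega,\qquad
\partial_\nu w=0\quad\mbox{on }\partial\Omega
\end{equation}
and the constraint
\begin{equation}\label{constraint}
\int_\Omega f(u,v)=0.
\end{equation}
In this notation, Kuto's main results read as follows.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Ku1}}]\label{Kthm}
\leavevmode
\begin{enumerate}[{\rm (I)}]
\item
If $\eta\le\alpha/\beta\le1/\eta$ with $\eta>0$, then all solutions of
\eqref{SKT} are bounded by a constant depending only on $\eta$ and
$a_i,b_i,c_i,d_i$.
\item
Assume \eqref{generic}, and let $(u_n,v_n)$ be positive nonconstant
solutions of \eqref{SKT} in the regime \eqref{regime}.
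Along a subsequence, $d_1u_n-\gamma_nd_2v_n$ converges in
$C^1(\overline\Omega)$ to a function $w$, and $(u_n,v_n)$ converges
uniformly to the pair \eqref{uv} for some $\tau\ge0$.
Moreover, \eqref{limeq} holds, together with one of the following:
\begin{enumerate}[{\rm (i)}]
\item
$\tau>0$, the functions $u$ and $w$ belong to $C^2(\overline\Omega)$,
$(u_n,v_n)$ converges in $C^1(\overline\Omega)^2$,
and \eqref{constraint} holds;
\item
$\tau=0$ and $w$ changes sign.
\end{enumerate}
\end{enumerate}
\end{thm}

Cases (i) and (ii) are called \emph{incomplete} and
\emph{complete segregation}. In a sequel, Kuto
\cite[Section 2]{Ku2} showed that (ii) is in fact impossible.

The main difficulty lies in (I). In \cite{Ku1}, the system is solved for
$\Delta u$ and $\Delta v$, and the maximum points of $u$ and $v$ are
compared through an analysis, in several cases, of the zero set of a
quadratic polynomial. Small $\alpha$ and $\beta$ are treated
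separately by an estimate from \cite{LN1}.
We know of no other proof of (I).
There is a short argument for a Dirichlet version of the problem
\cite[Section 3.1]{IKS}, but it inverts $-\Delta$ and so does not
apply to \eqref{SKT}.

Our aim is to prove Theorem \ref{Kthm} from nothing more than Hopf's lemma
and linear elliptic regularity. We obtain (I) in a stronger form, in which
the bound is explicit and does not involve $d_1$ or $d_2$.

\begin{thm}\label{bdthm}
Every solution of \eqref{SKT} satisfies
\[
\|u\|_\infty\le\frac{a_1}{b_1}
+\frac{\alpha}{\beta}\Bigl(\frac{b_2}{b_1}+\frac{c_2}{c_1}\Bigr)
\frac{a_1}{c_1},\qquad
\|v\|_\infty\le\frac{a_2}{c_2}
+\frac{\beta}{\alpha}\Bigl(\frac{b_1}{b_2}+\frac{c_1}{c_2}\Bigr)
\frac{a_2}{b_2}.
\]
\end{thm}

The proof works with the functions
\[
\phi:=(d_1+\alpha v)u,\qquad \psi:=(d_2+\beta u)v,
\]
which satisfy
\begin{equation}\label{semi}
-\Delta\phi=f(u,v),\quad -\Delta\psi=g(u,v)\quad\mbox{in }\Omega,\qquad
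\partial_\nu\phi=\partial_\nu\psi=0\quad\mbox{on }\partial\Omega.
\end{equation}
Applying the maximum principle to $\phi$ is a standard device
\cite{LN1,LN2}. It was set aside in \cite{Ku1} because $\phi$ and $u$
need not be maximal at the same point. Our observation is that it
nevertheless bounds \emph{the value of $v$ at a maximum point of $u$},
by $a_1/c_1$. Once this value is known to be bounded, a second
application of the maximum principle, at that point, bounds $u$.

The same estimate shows that $\|u\|_\infty$ can exceed $a_1/b_1$ only
slightly when $uv$ is uniformly small. This gives (II) in the sharp form
known from \cite{Ku1,Ku2}, with no separate study of the limiting equation
for $\tau=0$.

\begin{thm}\label{limthm}
Assume \eqref{generic}, and let $(u_n,v_n)$ be positive solutions of
\eqref{SKT} in the regime \eqref{regime}. Then there are a constant
$\tau>0$ and a function $w\in C^2(\overline\Omega)$ such that,
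along a subsequence,
\[
u_n\to u,\qquad v_n\to v=\tau/u,\qquad
w_n:=d_1u_n-\gamma_nd_2v_n\to w\qquad\mbox{in }C^1(\overline\Omega).
\]
Here $u$ and $v$ are the positive $C^2(\overline\Omega)$ functions given
by \eqref{uv}, and \eqref{limeq} and \eqref{constraint} hold.
\end{thm}

Theorems \ref{bdthm} and \ref{limthm} together contain Theorem \ref{Kthm}.
They are proved in Sections 2 and 3, respectively.
For the existence of nonconstant solutions of the limiting system, which
is a separate question, see \cite[Section 4]{Ku1} and \cite{Ku2}.

Throughout, a solution of \eqref{SKT} is a pair of functions in
$C^2(\Omega)\cap C^1(\overline\Omega)$, and it is called positive if
$u>0$ and $v>0$ in $\Omega$. We write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$. We shall use the invariance of \eqref{SKT} under the exchange
\begin{equation}\label{sym}
(u,d_1,\alpha,a_1,b_1,c_1)\longleftrightarrow(v,d_2,\beta,a_2,c_2,b_2).
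\end{equation}

\section{Uniform bound for steady states}
In this section we prove Theorem \ref{bdthm}.
We first recall the maximum principle in the form used by Lou and Ni
\cite{LN1,LN2}.

\begin{lem}\label{MP}
Let $h\in C^2(\Omega)\cap C^1(\overline\Omega)$ and
$k\in C(\overline\Omega)$ satisfy $-\Delta h=k$ in $\Omega$ and
$\partial_\nu h=0$ on $\partial\Omega$. Then $k(x_0)\ge0$ at every maximum
point $x_0\in\overline\Omega$ of $h$.
\end{lem}

\begin{proof}
If $k(x_0)<0$, then $\Delta h>0$ in $\Omega\cap B$ for some ball $B$
centered at $x_0$, so $\Omega\cap B$ contains no maximum point of $h$.
Thus $x_0\in\partial\Omega$ and $h<h(x_0)$ in $\Omega\cap B$.
Hopf's lemma \cite[Lemma 3.4]{GT} gives $\partial_\nu h(x_0)>0$,
a contradiction.
\end{proof}

Both of our theorems rest on the next lemma.

\begin{lem}\label{key}
Let $(u,v)$ be a solution of \eqref{SKT}, let $x_0\in\overline\Omega$ be a
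maximum point of $u$, and put $m:=u(x_0)$ and $\ell:=v(x_0)$.
If $m>a_1/b_1$, then
\begin{equation}\label{keyest}
\ell\le\frac{a_1}{c_1}\qquad\mbox{and}\qquad
m\le\frac{a_1}{b_1}
+\frac{\alpha}{\beta}\Bigl(\frac{b_2}{b_1}+\frac{c_2}{c_1}\Bigr)\ell.
\end{equation}
\end{lem}

\begin{proof}
Let $y$ be a maximum point of $\phi$. Then $u(y)>0$, because
$\phi(y)\ge\phi(x_0)>0$. By \eqref{semi} and Lemma \ref{MP} we have
$f(u(y),v(y))\ge0$, and hence $v(y)\le a_1/c_1$. Since
\[
(d_1+\alpha\ell)\,m=\phi(x_0)\le\phi(y)\le(d_1+\alpha v(y))\,m,
\]
it follows that $\ell\le v(y)\le a_1/c_1$.

Next consider
\[
h:=(d_2+\beta m)\phi-\alpha m\psi
=d_1(d_2+\beta m)\,u-\alpha d_2(m-u)\,v.
\]
As $u\le m$ and $v\ge0$, the last expression is maximal at $x_0$.
So \eqref{semi} and Lemma \ref{MP} give
$(d_2+\beta m)f(m,\ell)\ge\alpha m\,g(m,\ell)$, that is,
\begin{equation}\label{F}
(d_2+\beta m)(b_1m+c_1\ell-a_1)\le\alpha\ell\,(b_2m+c_2\ell-a_2).
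\end{equation}
Because $c_1\ell\le a_1<b_1m$, the left side is at least
$\beta m(b_1m-a_1)$ and the right side is at most
$\alpha\ell m(b_2+b_1c_2/c_1)$. Dividing by $\beta b_1m$, we obtain the
second inequality in \eqref{keyest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdthm}]
If $\|u\|_\infty\le a_1/b_1$, the bound for $u$ is clear. Otherwise,
insert the first inequality of \eqref{keyest} into the second.
The bound for $v$ follows by \eqref{sym}.
\end{proof}

\begin{rem}
Inequality \eqref{F} is due to Kuto. It is the inequality $F\ge0$ of
\cite[Section 2]{Ku1}, derived there from an equation for $u$ with a drift
term. The bound $\ell\le a_1/c_1$ replaces everything that follows it in
that proof: the level set analysis, the comparison with the maximum point
of $v$, and the separate case of small $\alpha$ and $\beta$.
\end{rem}

\section{Passage to the full cross-diffusion limit}
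We now prove Theorem \ref{limthm}. The only further tool is the classical
regularity theory for the Neumann problem, which we state as a lemma.

\begin{lem}[e.g., \cite{ADN,GT}]\label{reg}
Let $k\in L^\infty(\Omega)$, and let $h\in C^1(\overline\Omega)$ be a weak
solution of $-\Delta h=k$ in $\Omega$, $\partial_\nu h=0$ on
$\partial\Omega$. Then
$\|h\|_{W^{2,p}}\le C(\Omega,p)(\|h\|_p+\|k\|_p)$ for $1<p<\infty$.
If $k\in C^1(\overline\Omega)$, then $h\in C^2(\overline\Omega)$ and $h$ is
a classical solution.
\end{lem}

Steps 1 and 3 below follow the compactness argument of
\cite[Section 3]{Ku1}. In Step 2, the idea of combining $u\le a_1/b_1$ with
\eqref{constraint} comes from \cite[Section 2]{Ku2}; here that bound is
read off from Lemma \ref{key}. The end of Step 2 reproves the case we
need of \cite[Lemma 2.4]{LN2}.

\begin{proof}[Proof of Theorem \ref{limthm}]
\emph{Step 1: compactness.}
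Let $\phi_n,\psi_n,f_n,g_n$ denote $\phi,\psi,f,g$ evaluated for the $n$th
solution. We have $w_n=\phi_n-\gamma_n\psi_n$, and we put
$z_n:=\phi_n/\alpha_n=u_n(v_n+d_1/\alpha_n)$. By \eqref{semi},
\begin{equation}\label{wz}
-\Delta w_n=f_n-\gamma_ng_n,\quad -\Delta z_n=f_n/\alpha_n
\quad\mbox{in }\Omega,\qquad
\partial_\nu w_n=\partial_\nu z_n=0\quad\mbox{on }\partial\Omega,
\end{equation}
and
\begin{equation}\label{int}
\int_\Omega f_n=\int_\Omega g_n=0.
\end{equation}
By Theorem \ref{bdthm}, the functions $u_n$ and $v_n$, and therefore
$w_n,z_n,f_n,g_n$, are uniformly bounded. By Lemma \ref{reg}, $w_n$ and
$z_n$ are bounded in $W^{2,p}(\Omega)$, which embeds compactly in
$C^1(\overline\Omega)$ for $p>N$. Moreover,
$\|\nabla z_n\|_2^2=\alpha_n^{-1}\int_\Omega z_nf_n\to0$.
Hence, along a subsequence,
\[
w_n\to w,\qquad z_n\to\tau\qquad\mbox{in }C^1(\overline\Omega),
\]
where $\tau\ge0$ is a constant.

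The nonnegative functions $P_n:=d_1u_n$ and
$Q_n:=\gamma_nd_2(v_n+d_1/\alpha_n)$ satisfy
\[
P_n-Q_n=w_n-\frac{d_1d_2}{\beta_n}\to w,\qquad
P_nQ_n=\gamma_nd_1d_2z_n\to\gamma d_1d_2\tau
\qquad\mbox{in }C^1(\overline\Omega).
\]
Consequently
\begin{equation}\label{root}
P_n+Q_n=\sqrt{(P_n-Q_n)^2+4P_nQ_n}\to\sqrt{w^2+4\gamma d_1d_2\tau}
\end{equation}
uniformly, and so $(u_n,v_n)$ converges uniformly to the pair $(u,v)$ in
\eqref{uv}. In particular $uv=\tau$, and \eqref{int} yields
$\int_\Omega f(u,v)=\int_\Omega g(u,v)=0$, which includes
\eqref{constraint}.

\smallskip
\emph{Step 2: $\tau$ is positive.}
Suppose that $\tau=0$. We claim that $u\le a_1/b_1$. Otherwise, in the
notation of Lemma \ref{key}, we would have
$m_n\to\|u\|_\infty>a_1/b_1$ and
$\ell_n\le\|u_nv_n\|_\infty/m_n\to0$, contrary to \eqref{keyest}.
Thus $f(u,v)=u(a_1-b_1u)$ is nonnegative and has integral zero.
The continuous function $u$ therefore takes only the values $0$ and
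$a_1/b_1$, so it is constant. By \eqref{sym}, $v$ is constant too.

Since $u_n$ and $v_n$ are positive, \eqref{int} forces each of the functions
$a_i-b_iu_n-c_iv_n$ $(i=1,2)$ to vanish somewhere in $\Omega$.
By uniform convergence, the constants $u$ and $v$ satisfy
\[
b_1u+c_1v=a_1,\qquad b_2u+c_2v=a_2.
\]
One of them is zero. If $v=0$, then $a_1/a_2=b_1/b_2$, and if $u=0$, then
$a_1/a_2=c_1/c_2$. Both contradict \eqref{generic}.

\smallskip
\emph{Step 3: the limiting system.}
Since $\tau>0$, the radicand in \eqref{root} converges in
$C^1(\overline\Omega)$ to a strictly positive function. Hence \eqref{root}
holds in $C^1(\overline\Omega)$, and $(u_n,v_n)\to(u,v)$ in
$C^1(\overline\Omega)^2$. Passing to the limit in the weak form of
\eqref{wz}, we find that $w$ is a weak solution of \eqref{limeq}, with
$f(u,v)-\gamma g(u,v)\in C^1(\overline\Omega)$. By Lemma \ref{reg}, $w$ is a
classical solution in $C^2(\overline\Omega)$. Finally, \eqref{uv} shows
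that $u$ and $v$ are positive and belong to $C^2(\overline\Omega)$.
\end{proof}

\end{document}
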